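\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\wH}{\hat H}
\newcommand{\cH}{\check H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Local non-determinism and local times of the real harmonizable multifractional stable process with an arbitrary Hurst function}
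\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The norm of a linear combination of values of the real harmonizable multifractional stable process is determined up to constants, for every $\alpha\in(0,2]$ and without any regularity of the Hurst function. The continuous Hurst functions giving local non-determinism are characterized, and the joint densities are bounded with the optimal dependence on the number of points. The local time is shown to be jointly continuous for every Borel Hurst function. For regular Hurst functions, its exact order of smoothness in space and a law of the iterated logarithm are obtained.
\end{abstract}

\section*{Introduction}

Multifractional stable processes describe data which have heavy tails and whose roughness changes with time. A basic example is the \emph{real harmonizable multifractional stable process} (rhmsp) $X$ of Dozzi and Shevchenko \cite{DS}. It depends on a stability index $\alpha$ and on a Hurst function $H$ with $0<\wH=\inf H\le\sup H=\cH<1$. The main theorem of \cite{DS} says that $X$ is locally non-deterministic (LND) away from the origin, provided that $1<\alpha<2$ and that $H$ is H\"older continuous of an order greater than $\cH$. It implies that the local time is jointly continuous for $t>0$, and H\"older continuous in space with exponents below $(1/\cH-1)/2$.

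More is known in special cases. For constant $H$, Xiao \cite{Xiao11} proved strong local non-determinism when $1\le\alpha<2$, and Ayache and Xiao \cite{AX} proved local non-determinism and joint continuity of the local time for all $\alpha\in(0,2)$. For $\alpha=2$ and regular $H$, the multiparameter case was settled by Ayache, Shieh and Xiao \cite{ASX}; an anisotropic field was studied in \cite{Shev}. For the \emph{moving average} multifractional Brownian motion, Boufoussi, Dozzi and Guerbaz \cite{BDG} obtained a one-sided prediction bound and a determinant bound with $H$ merely measurable. Their argument uses the causality of the kernel, which the harmonizable representation lacks. Balan\c{c}a \cite{Bal} studied Gaussian processes with irregular $H$ and observed that this irregularity need not improve the exponent in the prediction bound.

In this paper both assumptions of \cite{DS} are removed. For all $\alpha\in(0,2]$ we prove the following.
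\begin{itemize}
\item For an arbitrary $H$, the norm $\norm{\sum_{k\le n}a_kX(t_k)}_\alpha$ is given by an explicit formula, up to constants depending on $n$ (Theorem~\ref{thm:norm}). In particular, the error in predicting $X(t)$ from $n$ values on both sides of $t$ is at least $c_n\min(t,\min_k|t-t_k|)^{H(t)}$.
\item For continuous $H$, the process is LND \emph{if and only if} $|H(t)-H(s)|\le C|t-s|^{H(t)}$ (Theorem~\ref{thm:lnd}).
\item For an arbitrary $H$, the joint density of $n$ consecutive increments away from the origin is at most $C^nn^{n(1/\alpha-1/2)}\prod_k(t_k-t_{k-1})^{-H(t_k)}$. The exponent $1/\alpha-1/2$ is optimal (Theorem~\ref{thm:density}).
\item For every Borel $H$, whether or not $X$ is LND, the local time is jointly continuous on $[0,\infty)\times\R$. In space it is of class $C^\kappa$ for all $\kappa<(1/\cH-1)/2$, including $\kappa>1$, and its maximum satisfies a sharp tail bound (Theorem~\ref{thm:lt}).
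\item Under the regularity assumption of \cite{DS}, this order of smoothness is almost surely exact. The maximum of the local time on $[t,t+r]$ obeys a law of the iterated logarithm with the rate $r^{1-H(t)}(\log\log(1/r))^{H(t)+1/\alpha-1/2}$ (Theorem~\ref{thm:sharp}).
\end{itemize}
For fractional Brownian motion the last rate is due to Xiao \cite{Xiao97}; see \cite{BDG} for related bounds for multifractional Brownian motion.

The Hausdorff--Young inequality, on which \cite{DS} relies, is not available for $\alpha<1$. We work instead with exponential sums on dyadic frequency bands. Our tools are divided differences of exponentials (cf.\ \cite{Ull}), an inequality of Ingham type \cite{Ing}, and Ball's method \cite{Ball} for estimating volumes in subspaces of $L^p$.

Section 1 fixes the notation. Section 2 contains the results on norms, local non-determinism and densities, and Section 3 those on local times. The analytic lemmas are proved in the appendices.

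\section{Pre-requisites}

\subsection{Stable integrals and rhmsp}

Fix $\alpha\in(0,2]$. Let $M$ be a rotationally invariant complex symmetric $\alpha$-stable random measure on $\R$ with Lebesgue control measure, independently scattered on $[0,\infty)$ and such that $M(-A)=\overline{M(A)}$; see \cite{DS,ST}. If $f\in L^\alpha(\R)$ and $f(-x)=\overline{f(x)}$, then $\xi=\int f\,dM$ is real, and we normalize $M$ so that
\[
\E e^{i\xi}=e^{-\norm{\xi}_\alpha^\alpha},\qquad \norm{\xi}_\alpha^\alpha=\int_\R|f(x)|^\alpha dx .
\]
Integrals of functions with disjoint supports are independent. We call $\norm{\cdot}_\alpha$ a norm also for $\alpha<1$. In place of the triangle inequality we use only $\norm{\xi+\eta}_\alpha^\alpha\le2\norm{\xi}_\alpha^\alpha+2\norm{\eta}_\alpha^\alpha$.

Let $H\colon[0,\infty)\to[\wH,\cH]\subset(0,1)$ be any function. The rhmsp $X$ is defined by
\[
X(t)=Z^{H(t)}(t),\qquad Z^h(t)=\int_\R f(t,h,x)\,M(dx),\qquad f(t,h,x)=\frac{e^{itx}-1}{|x|^{h+1/\alpha}} .
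\]
With $\varphi_t(x)=(e^{itx}-1)x^{-H(t)}$ and $\mu(dx)=dx/x$ on $(0,\infty)$, we have for real $a_k$
\begin{equation}\label{eq:iso}
\Big\lVert\sum_k a_kX(t_k)\Big\rVert_\alpha^\alpha=2\int_0^\infty\Big|\sum_ka_k\varphi_{t_k}\Big|^\alpha d\mu .
\end{equation}

The letters $c,C$ denote positive constants. They may depend on $\alpha,\wH,\cH$ and on parameters fixed in the statement at hand, but not on time points or coefficients. Dependence on the number of points or on the order of a moment is shown by a subscript. We write $A\asymp B$ if $cB\le A\le CB$.

Put $\beta=\frac13\min(\wH,1-\cH)$ and $\Phi(x)=|x|^{-1/\alpha}\min(|x|,1/|x|)^\beta$, so that $\Phi\in L^\alpha(\R)$. For $s,t\in[0,T]$, $h\in[\wH,\cH]$ and $j=0,1,2$,
\begin{equation}\label{eq:kernel}
|\partial_h^jf(t,h,x)|\le C\Phi(x),\qquad |f(t,h,x)-f(s,h,x)|\le C|t-s|^\beta\Phi(x).
\end{equation}
By scaling, $\norm{Z^h(t)-Z^h(s)}_\alpha\le C|t-s|^h$. Hence
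\begin{equation}\label{eq:incr}
\norm{X(t)-X(s)}_\alpha\le C\big(|t-s|^{H(t)}+|H(t)-H(s)|\big),\qquad s,t\in[0,T].
\end{equation}

The field $Z^h(t)$ is continuous in probability, so $X$ has a measurable version whenever $H$ is Borel. If $H$ is H\"older continuous of order at least $\beta$, then $X$ has a continuous version. We recall the argument of \cite{KM}. For $\alpha<2$, the LePage representation says that $X$ has the finite-dimensional distributions of
\[
C\re\sum_{k\ge1}\Gamma_k^{-1/\alpha}\Phi(\xi_k)^{-1}f(t,H(t),\xi_k)\zeta_k .
\]
Here the $\Gamma_k$ are Poisson arrival times, the $\xi_k$ are i.i.d.\ with density proportional to $\Phi^\alpha$, the $\zeta_k$ are i.i.d.\ standard complex Gaussian, and the three sequences are independent. Given $\Gamma$ and $\xi$, this process is Gaussian. By \eqref{eq:kernel}, its increments have conditional variance at most $C|t-s|^{2\beta}\sum_k\Gamma_k^{-2/\alpha}$. The sum is finite almost surely, so Kolmogorov's criterion applies. For $\alpha=2$ it applies directly. We always use these versions.

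\subsection{Local times and local non-determinism}

The local time $L(I,\cdot)$ is the density of the occupation measure $A\mapsto|\{t\in I:X(t)\in A\}|$. We write $L(t,x)=L([0,t],x)$ and $L^*(I)=\sup_xL(I,x)$. The Fourier transform of the occupation measure is
\[
\hat L(I,u)=\int_Ie^{iuX(t)}dt .
\]
Let $\kappa=k+\delta$, where $k\ge0$ is an integer and $0<\delta\le1$. Then $C^\kappa$ denotes the Banach space of functions on $\R$ whose derivatives of orders $0,\dots,k$ are bounded, the last one being uniformly $\delta$-H\"older.

The following notion extends that of Berman \cite{Ber} to stable processes.

\begin{definition}[\cite{Nolan}]
The process $X$ is \emph{LND} on an interval $J$ if $\norm{X(t)}_\alpha>0$ on $J$, if $\norm{X(t)-X(s)}_\alpha>0$ for distinct close $s,t\in J$, and if for each $n\ge2$ there is $c_n>0$ with
\begin{equation}\label{eq:lnd}
\norm{X(t_n)-\spann\{X(t_1),\dots,X(t_{n-1})\}}_\alpha\ge c_n\norm{X(t_n)-X(t_{n-1})}_\alpha
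\end{equation}
whenever $t_1<\dots<t_n$ lie in $J$ and $t_n-t_1$ is small enough. The left-hand side denotes the distance to the span.
\end{definition}

\section{Local non-determinism of rhmsp}

\subsection{Norm estimates for linear combinations}

Let $t_1,\dots,t_n>0$ be distinct, and put $t_0=0$. For $r>0$, join two indices $k,l\in\{0,\dots,n\}$ if $|t_k-t_l|\le r$. We call the connected components of this graph \emph{$r$-clusters}. Let $\cP_r$ be the family of $r$-clusters which do not contain $0$.

\begin{theorem}\label{thm:norm}
For any $\alpha\in(0,2]$, any Hurst function $H$ and any $a_1,\dots,a_n\in\R$,
\[
c_n\Big\lVert\sum_{k=1}^na_kX(t_k)\Big\rVert_\alpha^\alpha
\le\int_0^\infty\sum_{B\in\cP_r}\Big|\sum_{k\in B}a_kr^{H(t_k)}\Big|^\alpha\frac{dr}r
\le C_n\Big\lVert\sum_{k=1}^na_kX(t_k)\Big\rVert_\alpha^\alpha .
\]
The constants depend only on $n,\alpha,\wH,\cH$.
\end{theorem}

\begin{proof}
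Write $h_k=H(t_k)$, $F=\sum_ka_k\varphi_{t_k}$ and $P_B(r)=\sum_{k\in B}a_kr^{h_k}$.

\emph{Step 1}. We prove the right-hand inequality. The function
\[
F(y/r)=\sum_ka_kr^{h_k}e^{it_ky/r}y^{-h_k}-\sum_ka_kr^{h_k}y^{-h_k}
\]
is a sum of $2n$ terms with frequencies $t_k/r$ and $0$. For $B\in\cP_r$, the frequencies $t_k/r$ with $k\in B$ are at distance more than $1$ from all the others. Lemma~\ref{lem:sep} therefore gives
\[
|P_B(r)|^\alpha\le C_n\int_{1/r}^{2/r}|F|^\alpha d\mu .
\]
Sum over the at most $n$ sets $B\in\cP_r$ and integrate with respect to $dr/r$. The inequality follows from Fubini's theorem and \eqref{eq:iso}.

\emph{Step 2}. We prove the left-hand inequality. Let $\pi_r(k)=t_l$, where $l$ is the smallest index in the $r$-cluster of $k$, and put
\[
F_r(x)=\sum_ka_k\big(e^{i\pi_r(k)x}-1\big)x^{-h_k}.
\]
Then $F_r=F$ for small $r$ and $F_r=0$ for large $r$, so $F=\sum_{j\in\mathbb Z}(F_{2^j}-F_{2^{j+1}})$. A term of this sum vanishes unless the number of clusters drops between $2^j$ and $2^{j+1}$. Hence at most $n$ terms are non-zero.

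Both $\pi_r$ and $\pi_{2r}$ are constant on each $r$-cluster and vanish on the cluster of $0$. Moreover, $|\pi_r-\pi_{2r}|\le2nr$. Consequently,
\[
|F(x)|^\alpha\le C_n\sum_j\sum_{B\in\cP_{2^j}}\min(1,2^jx)^\alpha|P_B(1/x)|^\alpha .
\]
By Lemma~\ref{lem:power},
\[
\int_0^\infty|F|^\alpha d\mu\le C_n\sum_j\int_{2^{j-1}}^{2^j}\sum_{B\in\cP_{2^j}}|P_B(r)|^\alpha\frac{dr}r .
\]
For $r\le2^j$, every member of $\cP_{2^j}$ is a union of members of $\cP_r$. So $\cP_{2^j}$ may be replaced here by $\cP_r$, at the cost of a larger $C_n$.
\end{proof}

\subsection{A criterion for local non-determinism}

\begin{theorem}\label{thm:lnd}
Let $\alpha\in(0,2]$.

\textup{(i)} For any Hurst function and any distinct $t,t_1,\dots,t_n>0$,
\begin{equation}\label{eq:twosided}
\norm{X(t)-\spann\{X(t_1),\dots,X(t_n)\}}_\alpha\ge c_n\min\big(t,|t-t_1|,\dots,|t-t_n|\big)^{H(t)} .
\end{equation}

\textup{(ii)} Let $0<\eps<T$ and let $H$ be continuous on $[\eps,T]$. Then $X$ is LND on $[\eps,T]$ if and only if, for some $C$,
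\begin{equation}\label{eq:R}
|H(t)-H(s)|\le C|t-s|^{H(t)},\qquad s,t\in[\eps,T].
\end{equation}
\end{theorem}

\begin{proof}
(i) Let $d$ be the minimum in \eqref{eq:twosided}. For $r<d$ the point $t$ forms an $r$-cluster by itself. So Theorem~\ref{thm:norm} bounds $\norm{X(t)-\sum a_kX(t_k)}_\alpha^\alpha$ from below by $c_n\int_0^dr^{\alpha H(t)-1}dr$.

(ii) The two positivity conditions hold by (i). If \eqref{eq:R} is satisfied, then \eqref{eq:lnd} follows from \eqref{eq:twosided} and \eqref{eq:incr}.

Conversely, assume \eqref{eq:lnd} for $n=3$. Take close points $s<t$ in $[\eps,T]$ with $\eta=|H(t)-H(s)|>0$, and let $h=\min(H(s),H(t))$. Choose $v\in(s,t)$ with $2H(v)=H(s)+H(t)$. Then
\begin{align*}
X(t)-2X(v)+X(s)={}&\big(Z^{H(t)}(t)-2Z^{H(v)}(t)+Z^{H(s)}(t)\big)\\
&+2\big(Z^{H(v)}(t)-Z^{H(v)}(v)\big)-\big(Z^{H(s)}(t)-Z^{H(s)}(s)\big).
\end{align*}
By \eqref{eq:kernel} and scaling, the norm of this variable is at most $C(\eta^2+(t-s)^h)$.

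On the other hand, if $t-s\le\eps/2$, then $v$ and $t$ form one cluster, separate from the origin, for all $r\in(\eps/2,\eps)$. Theorem~\ref{thm:norm} gives
\[
\norm{X(t)-X(v)}_\alpha^\alpha\ge c\int_{\eps/2}^\eps\big|r^{H(t)}-r^{H(v)}\big|^\alpha\frac{dr}r\ge c\eta^\alpha .
\]
Thus \eqref{eq:lnd} implies $\eta\le C(\eta^2+(t-s)^h)$. Since $H$ is uniformly continuous, $\eta\le C(t-s)^h$ when $t-s$ is small enough. In particular $\eta|\log(t-s)|$ is bounded, so $(t-s)^{H(s)}\asymp(t-s)^{H(t)}$. This proves \eqref{eq:R} for close points, and for the other pairs it is trivial.
\end{proof}

\begin{remark}[Several parameters]
Theorem~\ref{thm:norm} also holds for the field on $\R^N$ with kernel $(e^{i\langle t,x\rangle}-1)|x|^{-H(t)-N/\alpha}$. Hence so does \eqref{eq:twosided}, with $|t|$ in place of $t$ in the minimum. Indeed, in polar coordinates the $\alpha$-th power of the norm is the integral over unit vectors $\omega$ of $\int|F_\omega|^\alpha d\mu$, where $F_\omega$ is $F$ with the frequencies $t_k$ replaced by $\langle t_k,\omega\rangle$. Define the clusters in $\R^N$. Then Step~2 applies to every $F_\omega$. Further, there is $\delta=\delta(n,N)>0$ such that at least half of the directions satisfy $|\langle t_k-t_l,\omega\rangle|\ge\delta|t_k-t_l|$ for all $k,l$. Step~1 applies to these directions, with this $\delta$ in Lemma~\ref{lem:sep}. This covers the fields of \cite{ASX} and \cite{AX}.
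\end{remark}

\subsection{Joint densities}

The constants above come from a compactness argument, which gives no control in $n$. Fine properties of local times need such control, and the next theorem supplies it.

\begin{theorem}\label{thm:density}
Let $\alpha\in(0,2]$ and $0<\eps<T$. There is a constant $C$, depending only on $\alpha$ and $T/\eps$, such that for any Hurst function, any $n\ge1$ and any $\eps\le t_0<\dots<t_n\le T$,
\begin{equation}\label{eq:density}
\int_{\R^n}\exp\Big\{-\Big\lVert\sum_{k=1}^nu_k\big(X(t_k)-X(t_0)\big)\Big\rVert_\alpha^\alpha\Big\}du
\le C^nn^{n(1/\alpha-1/2)}\prod_{k=1}^n(t_k-t_{k-1})^{-H(t_k)} .
\end{equation}
If $H$ is constant and the points are equally spaced, the reverse inequality holds with another constant independent of $n$.
\end{theorem}

By Fourier inversion, the left-hand side is $(2\pi)^n$ times the maximum of the joint density of the increments.

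\begin{proof}
Write $h_k=H(t_k)$, $g_k=t_k-t_{k-1}$ and $q=2/\alpha-1\ge0$.

\emph{Step 1}. We reduce \eqref{eq:density} to a bound for a weighted Gram determinant. The components of $F=(\varphi_{t_k}-\varphi_{t_0})_{k=1}^n$ are linearly independent over $\R$ by \eqref{eq:twosided}. By \eqref{eq:iso} and Lemma~\ref{lem:ball}, there is a real invertible matrix $A$ such that $\int|AF|^\alpha d\mu\le n$ and the left-hand side of \eqref{eq:density} is at most $C^n|\det A|$. Put
\[
w=\frac{|AF|^\alpha}{2n}+\frac{|\varphi_{t_0}|^\alpha}{2\int|\varphi_{t_0}|^\alpha d\mu},\qquad \mathcal H=L^2(w^{-q}d\mu).
\]
Then $w>0$ almost everywhere and $\int w\,d\mu\le1$. As $\alpha q=2-\alpha$, we have $\varphi_{t_0}\in\mathcal H$ and $\int|AF|^2w^{-q}d\mu\le n(2n)^q$. In particular, all $\varphi_{t_k}$ belong to $\mathcal H$.

Let $G$ be the Hermitian Gram matrix of the components of $F$ in $\mathcal H$. The last integral equals $\tr(AGA^\top)$. The inequality between the arithmetic and geometric means gives $(\det A)^2\det G\le(2n)^{qn}$. It is therefore enough to prove that
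\begin{equation}\label{eq:gram}
\det G\ge c^n\prod_{k=1}^ng_k^{2h_k}.
\end{equation}

\emph{Step 2}. We sort the points by the size of the preceding gap. For $j\ge1$, let
\[
S_j=\{k\ge1:2^{-j}T\le g_k<2^{1-j}T\},\qquad n_j=\#S_j,\qquad U_j=\{0\}\cup S_1\cup\dots\cup S_j,
\]
and let $U_0=\{0\}$. The points $t_k$, $k\in U_j$, are at mutual distances at least $2^{-j}T$.

Take $K$ and $c_0$ from Lemma~\ref{lem:ingham}. Put $\lambda_j=2^jK/T$, $J_j=[\lambda_j,2\lambda_j)$ and $w_j=\int_{J_j}w\,d\mu$. The bands $J_j$ are disjoint, so $\sum_jw_j\le1$. Fix $j$ and let $e_k=\lambda_j^{h_k}\varphi_{t_k}$ for $k\in U_j$. Then $|e_k|\le2$ on $J_j$, and Lemma~\ref{lem:ingham} gives
\[
\int_{J_j}\Big|\sum_{k\in U_j}a_ke_k\Big|^2d\mu\ge c_0|a|^2,\qquad a\in\mathbb C^{U_j}.
\]

Let $1\le p\le\#U_j$. Put $s=32nw_j/(c_0p)$ and $E=\{x\in J_j:w(x)>s\}$. Since $\#U_j\le2n$ and $\mu(E)\le w_j/s$, the form $\int_E|\sum a_ke_k|^2d\mu$ has trace at most $8nw_j/s=c_0p/4$. So fewer than $p$ of its eigenvalues exceed $c_0/2$. On a subspace of codimension at most $p-1$ we thus have
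\[
\Big\lVert\sum a_ke_k\Big\rVert_{\mathcal H}^2\ge s^{-q}\int_{J_j\setminus E}\Big|\sum a_ke_k\Big|^2d\mu\ge\frac{c_0}2s^{-q}|a|^2 .
\]
By the minimax principle, the $p$-th smallest eigenvalue of the Gram matrix of $(e_k)_{k\in U_j}$ in $\mathcal H$ is at least $c\,(p/(nw_j))^q$.

\emph{Step 3}. Let $D_j$ be the Gram determinant of $(\varphi_{t_k})_{k\in U_j}$ in $\mathcal H$. Delete $m$ rows and the corresponding columns from a positive definite matrix. By Cauchy's interlacing theorem, the ratio of the old determinant to the new one is at least the product of the $m$ smallest eigenvalues of the original matrix. Hence Step~2 and the inequality $x^m/m!\le e^x$ give
\[
\frac{D_j}{D_{j-1}}\ge c^{n_j}\Big(\frac{n_j!}{(nw_j)^{n_j}}\Big)^q\prod_{k\in S_j}\lambda_j^{-2h_k}
\ge c^{n_j}e^{-qnw_j}\prod_{k\in S_j}\Big(\frac{g_k}{2K}\Big)^{2h_k}.
\]
For large $j$, the number $D_j$ is also the Gram determinant of $\varphi_{t_0}$ together with the components of $F$. So $D_j\le D_0\det G$ by Fischer's inequality. Multiplying the displayed bounds and using $\sum n_j=n$ and $\sum w_j\le1$, we obtain \eqref{eq:gram}.

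\emph{Step 4}. It remains to prove the reverse inequality. Let $H\equiv h$ and $g_k\equiv g$. A linear substitution with determinant $1$ turns the integral in \eqref{eq:density} into $\int e^{-Q(v)}dv$, where $Q(v)=\norm{\sum v_k(X(t_k)-X(t_{k-1}))}_\alpha^\alpha$. Put $a=n^{1/\alpha-1/2}g^{-h}$. As $\alpha\le2$, the mean of $Q$ over $[-a,a]^n$ is at most
\[
2\int_0^\infty\big(na^2|e^{igx}-1|^2\big)^{\alpha/2}x^{-\alpha h}\mu(dx)\le Cn^{\alpha/2}a^\alpha g^{\alpha h}=Cn .
\]
By Jensen's inequality, $\int e^{-Q}dv\ge(2a)^ne^{-Cn}$.
\end{proof}

\section{Local times for rhmsp}

For $b\in(0,1)$ put
\[
\kappa(b)=\frac12\Big(\frac1b-1\Big),\qquad \theta(b)=b+\frac1\alpha-\frac12 .
\]

\subsection{Existence and regularity}

\begin{theorem}\label{thm:lt}
Let $\alpha\in(0,2]$ and let $H$ be Borel. Then $X$ has a local time which is jointly continuous on $[0,\infty)\times\R$. Further, let $I\subset[0,\infty)$ be a non-degenerate compact interval and $b=\esssup_IH$.

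\textup{(i)} If $0<\kappa<\kappa(b)$ and $0<\eta<1-b(1+\kappa)$, then almost surely
\[
\sup_{s,t\in I,\ s<t}\frac{\norm{L([s,t],\cdot)}_{C^\kappa}}{(t-s)^\eta}<\infty .
\]

\textup{(ii)} If $|I|\le1$, then, with constants depending only on $\alpha,\wH,\cH$,
\begin{equation}\label{eq:tail}
\Prob\big(L^*(I)>y|I|^{1-b}\big)\le C\exp\big\{-cy^{1/\theta(b)}\big\},\qquad y>0 .
\end{equation}
\end{theorem}

\begin{proof}
We use only that $b\in[\wH,\cH]$ and $H\le b$ almost everywhere on $I$. Write $\theta=\theta(b)$ and $r=|I|$. In the first two steps we assume that $r\le1$ and $I\subset[\eps,2\eps]$ for some $\eps>0$. The constants will not depend on $\eps$.

\emph{Step 1}. For a real even $m\in C_c^\infty(\R)$, consider the real function
\[
L_m(x)=\frac1{2\pi}\int_\R m(u)\hat L(I,u)e^{-iux}du .
\]
Let $n\ge2$ be even, and equip the hyperplane $\Sigma=\{u\in\R^n:\sum u_k=0\}$ with the measure $du_2\cdots du_n$. Then $\int L_m^n\,dx=(2\pi)^{1-n}\int_\Sigma\prod_k m(u_k)\hat L(I,u_k)\,du$. With $N(u)=\norm{\sum u_kX(t_k)}_\alpha$, it follows that
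\[
\E\int_\R L_m^n\,dx\le n!\int_{t_1<\dots<t_n,\ t_k\in I}\int_\Sigma\prod_{k=1}^n|m(u_k)|\,e^{-N(u)^\alpha}du\,dt .
\]
Let $g_k=t_k-t_{k-1}$ for $2\le k\le n$. On $\Sigma$ we have $\sum u_kX(t_k)=\sum_{k\ge2}u_k(X(t_k)-X(t_1))$. So Theorem~\ref{thm:density} gives, for almost all $(t_1,\dots,t_n)$,
\[
\int_\Sigma e^{-N(u)^\alpha}du\le C^nn^{n(1/\alpha-1/2)}\prod_{k=2}^ng_k^{-b}.
\]
For $a<1$, Dirichlet's formula reads
\[
\int_{t_1<\dots<t_n,\ t_k\in I}\prod_{k=2}^ng_k^{-a}\,dt=\frac{\Gamma(1-a)^{n-1}}{\Gamma(2+(n-1)(1-a))}\,r^{n-(n-1)a}.
\]
Taking $a=b$ and using Stirling's formula, we get
\begin{equation}\label{eq:m0}
\E\int_\R L_m^n\,dx\le C^nn^{\theta n}r^{n-(n-1)b}\qquad\text{if }|m|\le1 .
\end{equation}

Next, put $g_1=g_{n+1}=r$. Since $t_k\ge\eps\ge r$ and $\min(g_k,g_{k+1})\ge g_kg_{k+1}/r$, inequality \eqref{eq:twosided} gives $|u_k|\le C_nN(u)(g_kg_{k+1}/r)^{-b}$. Hence
\[
\prod_{k=1}^n|u_k|^\kappa\,e^{-N(u)^\alpha}\le C_ne^{-N(u/2)^\alpha}r^{(n-2)b\kappa}\prod_{k=2}^ng_k^{-2b\kappa}.
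\]
For $\kappa<\kappa(b)$ we may take $a=b(1+2\kappa)<1$ in Dirichlet's formula. This yields
\begin{equation}\label{eq:m1}
\E\int_\R L_m^n\,dx\le C_nr^{n-(n-1)b-nb\kappa}\qquad\text{if }|m(u)|\le|u|^\kappa .
\end{equation}

\emph{Step 2}. Fix a smooth even function $\chi\colon\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $j\ge0$, let $R_j=2^jr^{-b}$, and let $\ell_j$ be $L_m$ with $m(u)=\chi(u/R_j)$. The multiplier of $\ell_j-\ell_{j-1}$ is bounded in modulus by $(4|u|/R_j)^\kappa$.

If the spectrum of $g$ lies in $[-R,R]$ with $R\ge1$, Bernstein's inequalities state that $\norm{g}_\infty\le CR^{1/n}\norm{g}_{L^n}$, with an absolute constant, and that $\norm{g}_{C^\kappa}\le CR^\kappa\norm{g}_\infty$. So \eqref{eq:m0} and \eqref{eq:m1} imply
\begin{align}
\big(\E\norm{\ell_j}_\infty^n\big)^{1/n}&\le Cn^\theta2^{j/n}r^{1-b},\label{eq:low}\\
\big(\E\norm{\ell_j-\ell_{j-1}}_\infty^n\big)^{1/n}&\le C_n2^{j/n-j\kappa}r^{1-b}.\label{eq:high}
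\end{align}
Use \eqref{eq:high} with an exponent $\kappa'\in(\kappa,\kappa(b))$ and with $n>1/(\kappa'-\kappa)$. It shows that $\ell_j$ converges in $C^\kappa$ almost surely. Since $\ell_j$ also converges to the occupation measure in the sense of distributions, the limit is $L(I,\cdot)$. Summation over $j$ gives, for all large even $n$ and hence for all $n$,
\begin{equation}\label{eq:Ck}
\big(\E\norm{L(I,\cdot)}_{C^\kappa}^n\big)^{1/n}\le C_nr^{1-b(1+\kappa)} .
\end{equation}

Now use \eqref{eq:high} with $\kappa=\kappa(\cH)/2$ and one fixed moment of order greater than $1/\kappa$. It gives $\E\norm{L(I,\cdot)-\ell_j}_\infty\le Ce^{-cj}r^{1-b}$. Take $j=n$ here and in \eqref{eq:low}. By Markov's inequality, for a suitable $C'$ and all even $n$,
\begin{align*}
\Prob\big(L^*(I)>(C'n^\theta+1)r^{1-b}\big)
&\le\Prob\big(\norm{\ell_n}_\infty>C'n^\theta r^{1-b}\big)+\Prob\big(\norm{L(I,\cdot)-\ell_n}_\infty>r^{1-b}\big)\\
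&\le e^{-n}+Ce^{-cn}.
\end{align*}
This proves \eqref{eq:tail}. Up to the values of the constants, \eqref{eq:tail} is equivalent to
\begin{equation}\label{eq:mom}
\big(\E L^*(I)^n\big)^{1/n}\le Cn^\theta r^{1-b},\qquad n\ge1 .
\end{equation}

\emph{Step 3}. Let $I\subset[0,\infty)$ be any interval of length $r\le1$, and put $I_k=I\cap[2^k,2^{k+1}]$, $k\in\mathbb Z$. We have $|I_k|\le\min(r,2^k)$, and at most two of the sets $I_k$ with $2^k>r$ are non-empty. So $\sum_k|I_k|^a\le C(a)r^a$ for every $a>0$. By Minkowski's inequality, \eqref{eq:Ck} and \eqref{eq:mom} extend to $L(I,\cdot)=\sum_kL(I_k,\cdot)$. This proves (ii).

Finally, apply Kolmogorov's criterion to \eqref{eq:Ck}, in the separable closure of the Schwartz functions in $C^\kappa$. With $b=\cH$ it gives a jointly continuous version of $L(t,x)$ on $[0,\infty)\times\R$. Almost surely this version is an occupation density for all rational $t$, and then for all $t$ by continuity. The same criterion on $I$, with $b=\esssup_IH$, gives (i).
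\end{proof}

\subsection{Sharpness of the exponents}

We now return to the Hurst functions considered in \cite{DS}.

\begin{theorem}\label{thm:sharp}
Let $\alpha\in(0,2]$ and let $H$ be H\"older continuous of order $\gamma\in(\cH,1]$.

\textup{(i)} Let $I\subset[0,\infty)$ be a non-degenerate compact interval and $b=\max_IH$. Then almost surely
\[
\sup\{\kappa:L(I,\cdot)\in C^\kappa\}=\frac12\Big(\frac1b-1\Big).
\]

\textup{(ii)} For each $t\ge0$ there are non-random $c,C>0$ such that almost surely
\[
c\le\limsup_{r\to0+}\frac{L^*([t,t+r])}{r^{1-H(t)}\big(\log\log(1/r)\big)^{H(t)+1/\alpha-1/2}}\le C .
\]

\textup{(iii)} If $H\equiv b$, then $\Prob(L^*(I)>y|I|^{1-b})\ge\exp\{-Cy^{1/\theta(b)}\}$ for all $y\ge1$.
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
By Theorem~\ref{thm:lt}, we only have to exclude $\kappa>\kappa(b)$.

\emph{Step 1}. We estimate two moments of $\hat L(I,u)$. On $I$ we have $|t-s|^{H(t)}\asymp|t-s|^{H(s)}$. So \eqref{eq:incr} and \eqref{eq:twosided} give $\norm{X(t)-X(s)}_\alpha\asymp|t-s|^{H(t)}$. The substitution
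\begin{equation}\label{eq:subst}
s=t+yu^{-1/H(t)}
\end{equation}
then shows that, for large $u$,
\[
V(u):=\E|\hat L(I,u)|^2=\int_I\int_Ie^{-u^\alpha\norm{X(t)-X(s)}_\alpha^\alpha}ds\,dt\asymp\int_Iu^{-1/H(t)}dt .
\]
In particular, $V(u)\ge c(\delta)u^{-1/b-\delta}$ for every $\delta>0$.

For points $0<t_1<\dots<t_4$ in $I$ and any choice of signs, write
\[
\sum_{k=1}^4\pm X(t_k)=\sum_{k=1}^4v_k\big(X(t_k)-X(t_{k-1})\big),\qquad t_0=0,
\]
and let $N$ be the norm of this sum. By \eqref{eq:twosided}, $|v_4|(t_4-t_3)^{H(t_4)}\le CN$. By \eqref{eq:incr}, the last term on the right has norm at most $CN$, and hence so has the sum of the first three. Repeating the argument, we get $|v_k|(t_k-t_{k-1})^{H(t_k)}\le CN$ for each $k$. Since $v_2$ and $v_4$ are odd integers,
\[
N^\alpha\ge c(t_2-t_1)^{\alpha H(t_2)}+c(t_4-t_3)^{\alpha H(t_4)} .
\]
Integrating $e^{-u^\alpha N^\alpha}$, we obtain $\E|\hat L(I,u)|^4\le CV(u)^2$. Thus the variables $W_u=|\hat L(I,u)|^2/V(u)$ are bounded in $L^2(\Prob)$ for large $u$.

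\emph{Step 2}. We show that $W_u\to1$ weakly in $L^2(\Prob)$ as $u\to\infty$. Let $\xi$ range over finite linear combinations of values of $X$. The variables $e^{i\xi}$ span a dense subspace of $L^2(\sigma(X))$, so it suffices to prove that $\E[W_ue^{i\xi}]\to\E e^{i\xi}$. With $D=u(X(s)-X(t))$,
\begin{equation}\label{eq:decor}
\E\big[|\hat L(I,u)|^2e^{i\xi}\big]-V(u)\E e^{i\xi}
=\int_I\int_I\Big(e^{-\norm{D+\xi}_\alpha^\alpha}-e^{-\norm{D}_\alpha^\alpha-\norm{\xi}_\alpha^\alpha}\Big)ds\,dt .
\end{equation}
Substitute \eqref{eq:subst} and fix $y$. Then $\norm{D}_\alpha\asymp|y|^{H(t)}$. At each $x\ne0$ the kernel of $D$ is $O(u|t-s|^\gamma)=O(u^{1-\gamma/\cH})$, so it tends to $0$ uniformly in $t$.

The Brezis--Lieb lemma \cite{BL}, valid for all $\alpha>0$, states that
\[
\int|F_j+G|^\alpha-\int|F_j|^\alpha\to\int|G|^\alpha
\]
if $G\in L^\alpha$ and the sequence $F_j$ is bounded in $L^\alpha$ and tends to $0$ almost everywhere. Apply it along arbitrary sequences of pairs $(u,t)$ with $u\to\infty$. It shows that, for each $y$, the integrand in \eqref{eq:decor} tends to $0$ uniformly in $t$. The integrand is also bounded by $C\exp\{-c\min(|y|^{\alpha\wH},|y|^{\alpha\cH})\}$. By dominated convergence, \eqref{eq:decor} is $o(\int_Iu^{-1/H(t)}dt)=o(V(u))$, as required.

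\emph{Step 3}. The averages $\overline W_R=R^{-1}\int_R^{2R}W_u\,du$, for large integers $R$, are also bounded in $L^2(\Prob)$ and converge weakly to $1$. Let $A=\{\overline W_R\to0\}$. Then $\E[\overline W_R\mathbf 1_A]$ tends to $\Prob(A)$ by weak convergence and to $0$ by uniform integrability. So $\Prob(A)=0$.

As $X$ is continuous, $L(I,\cdot)$ has compact support. Suppose that it belongs to $C^\kappa$ for some $\kappa>\kappa(b)$. Apply Plancherel's identity to its finite difference of an order greater than $\kappa$ with step $1/R$. This gives $\int_R^{2R}|\hat L(I,u)|^2du=O(R^{-2\kappa})$. Hence $\overline W_R=O(R^{-1-2\kappa+1/b+\delta})$, which tends to $0$ for small $\delta$. This can happen only on the null event $A$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}]
Fix $t$, and write $h=H(t)$ and $\theta=\theta(h)$. For the upper bound in (ii), apply \eqref{eq:tail} to $I=[t,t+2^{-j}]$, with $b_j=\max_IH$ and $y=(2c^{-1}\log j)^{\theta(b_j)}$. The resulting probabilities are summable, and $b_j-h=O(2^{-j\gamma})$. The bound follows from the Borel--Cantelli lemma and monotonicity in $r$. We turn to the lower bounds.

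\emph{Step 1}. Let $e_k(s)=\sqrt2\cos(\pi ks)$, $k\ge1$. For a kernel $F(s,x)$ on $[0,1]\times\R$ put
\[
\hat F_k(x)=\int_0^1F(s,x)e_k(s)\,ds,\qquad S(F)^2=\sum_{k\ge1}\Big(\int_\R\hat F_k\,dM\Big)^2 .
\]
The functional $S$ is subadditive. Let $F_r(s,x)=r^{-h}f(t+rs,H(t+rs),x)$. Approximation by Riemann sums, justified by \eqref{eq:kernel}, shows that the integrals defining $S(F_r)$ are the cosine coefficients of $s\mapsto r^{-h}X(t+rs)$. So $S(F_r)$ is the distance in $L^2[0,1]$ from this path to its mean. By Chebyshev's inequality, $X$ spends at least three quarters of the period $[t,t+r]$ in an interval of length $4r^hS(F_r)$. Therefore
\begin{equation}\label{eq:occ}
L^*([t,t+r])\,S(F_r)\ge\tfrac3{16}\,r^{1-h}.
\end{equation}

For $\lambda>0$ and $0<\sigma_k\le1$ we claim that
\begin{equation}\label{eq:laplace}
\E e^{-\lambda^2S(F)^2/2}\ge\Big(\prod_k\sigma_k\Big)\exp\Big\{-\lambda^\alpha\int_\R\Big(\sum_k\sigma_k^2|\hat F_k(x)|^2\Big)^{\alpha/2}dx\Big\}.
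\end{equation}
By monotone convergence, it suffices to treat finitely many $k$. Let $\zeta_k$ be independent standard real Gaussian variables, independent of $M$. Computing $\E\exp\{i\lambda\sum\zeta_k\int\hat F_k\,dM\}$ in two ways, we see that the left-hand side equals $\E\exp\{-\lambda^\alpha\int|\sum\zeta_k\hat F_k|^\alpha dx\}$. The density of $\zeta_k$ is at least $\sigma_k$ times that of $\sigma_k\zeta_k$. So we may replace $\zeta_k$ by $\sigma_k\zeta_k$ at the cost of the factor $\prod\sigma_k$. Jensen's inequality, for the exponential and then for the power $\alpha/2$, gives \eqref{eq:laplace}.

\emph{Step 2}. For a symmetric Borel set $D\subset\R$, let $F_{r,D}(s,x)=r^{-h}f(t+rs,h,x)\mathbf 1_D(x)$. Let $a_k$ be the cosine coefficients of $s\mapsto e^{irsx}$. Bessel's inequality and integration by parts give $\sum|a_k|^2\le1$ and $\sum k^2|a_k|^2\le(rx)^2$. Take an integer $n\ge1$ and $\sigma_k=\min(1,k/n)$. Then $\prod\sigma_k=n!/n^n\ge e^{-n}$, and for $F=F_{r,D}$ the integral in \eqref{eq:laplace} is at most
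\begin{equation}\label{eq:band}
\int_{rD}\min(1,|y|/n)^\alpha|y|^{-\alpha h-1}dy\le Cn^{-\alpha h}.
\end{equation}
With $\lambda=n^{h+1/\alpha}$ we get $\E e^{-\lambda^2S(F_{r,D})^2/2}\ge e^{-an}$, where $a>0$ does not depend on $n,r,D$. So the event $\lambda^2S(F_{r,D})^2/2\le(a+1)n$ has probability at least $e^{-an}-e^{-(a+1)n}$. Thus
\begin{equation}\label{eq:small}
\Prob\big(S(F_{r,D})\le Cn^{-\theta}\big)\ge\tfrac12e^{-an}.
\end{equation}
If $H$ is constant, then $F_r=F_{r,\R}$, and (iii) follows from \eqref{eq:occ} and \eqref{eq:small}.

\emph{Step 3}. For large $j$, let $r_j=e^{-j^2}$, $D_j=\{e^{j^2-j}\le|x|<e^{j^2+j}\}$ and $n_j=\lfloor a^{-1}\log j\rfloor$. The sets $D_j$ are disjoint, so the variables $S(F_{r_j,D_j})$ are independent. By \eqref{eq:small} and the second Borel--Cantelli lemma, almost surely $S(F_{r_j,D_j})\le C(\log j)^{-\theta}$ for infinitely many $j$.

The remainder $G_j=F_{r_j}-F_{r_j,D_j}$ is the sum of $F_{r_j,\R\setminus D_j}$ and of a kernel bounded by $Cr_j^{\gamma-h}\Phi(x)$; see \eqref{eq:kernel}. Use the left-hand side of \eqref{eq:band} with $n=1$. It shows that for $F=G_j$ and $\sigma_k\equiv1$ the integral in \eqref{eq:laplace} is at most $Ce^{-cj}$. Taking $\lambda=j$, we obtain
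\[
(1-e^{-1/2})\,\Prob\big(S(G_j)>1/j\big)\le1-\E e^{-j^2S(G_j)^2/2}\le Cj^\alpha e^{-cj}.
\]
Hence almost surely $S(G_j)\le1/j$ for large $j$, and so $S(F_{r_j})\le C(\log j)^{-\theta}$ infinitely often. Since $\log\log(1/r_j)=2\log j$, the lower bound in (ii) follows from \eqref{eq:occ}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} shows that the exponents $\kappa(b)$ and $\theta(b)$ in Theorem~\ref{thm:lt} cannot be improved in general. We do not claim that they are exact for each individual irregular $H$, and we do not treat the critical value $\kappa=\kappa(b)$.
\end{remark}

\appendix

\section{Exponential sums with power weights}

Given $h_1,\dots,h_n\in[\wH,\cH]$, not necessarily distinct, let $\psi_l(y)$ be the divided difference of $h\mapsto y^{-h}$ at $h_1,\dots,h_l$. We use three standard facts.
\begin{itemize}
\item By Hermite interpolation, $\psi_1,\dots,\psi_n$ form a basis of the span of the functions $y^{-h}(\log y)^m$, where $h$ is a node and $m\ge0$ is an integer smaller than its multiplicity.
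\item The $\psi_l(y)$ are jointly continuous in $y>0$ and in the nodes.
\item By the mean value theorem, $|\psi_l(y)|\le|\log y|^{l-1}\max(y^{-\wH},y^{-\cH})$.
\end{itemize}

\begin{lemma}\label{lem:sep}
Let $F(y)=\sum_{k=1}^na_ke^{i\tau_ky}y^{-h_k}$, where $a_k\in\mathbb C$, $\tau_k\in\R$ and $h_k\in[\wH,\cH]$. Let $\delta>0$, and let $B\subset\{1,\dots,n\}$ satisfy $|\tau_k-\tau_l|\ge\delta$ for all $k\in B$, $l\notin B$. Then
\[
\Big|\sum_{k\in B}a_k\Big|^\alpha\le C_n\int_1^2|F(y)|^\alpha dy,
\]
where $C_n$ depends only on $n,\delta,\alpha,\wH,\cH$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of such sums with $|\sum_Ba_k|=1$ and $\int_1^2|F|^\alpha\to0$; we omit the index of the sequence. Passing to a subsequence, we may assume that $B$ is fixed, that each $h_k$ converges, and that each $\tau_k-\tau_l$ converges in $[-\infty,\infty]$. Call $k$ and $l$ equivalent if $\tau_k-\tau_l\to0$. Then $B$ is a union of equivalence classes.

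For a class $A=\{k_1,\dots,k_m\}$ put $\tau_A=\tau_{k_1}$. For $p\le m$, let $\phi_{A,p}(y)$ be the divided difference of $\tau\mapsto e^{i\tau y}$ at $\tau_{k_1}-\tau_A,\dots,\tau_{k_p}-\tau_A$. Newton's interpolation formula, applied in $\tau$ and in $h$, gives coefficients $b_{A,p,l}$ such that
\[
\sum_{k\in A}a_ke^{i\tau_ky}z^{-h_k}=\sum_{p=1}^m\sum_{l=1}^nb_{A,p,l}\,e^{i\tau_Ay}\phi_{A,p}(y)\psi_l(z),\qquad y\in\R,\ z>0 .
\]
At $y=0$, $z=1$ this reads $\sum_{k\in A}a_k=b_{A,1,1}$. At $z=y$ it gives $F=\sum b_{A,p,l}E_{A,p,l}$, where $E_{A,p,l}(y)=e^{i\tau_Ay}\phi_{A,p}(y)\psi_l(y)$.

We claim that the Gram matrix of the $E_{A,p,l}$ in $L^2[1,2]$ has a positive definite limit. Uniformly on $[1,2]$, we have $\phi_{A,p}(y)\to(iy)^{p-1}/(p-1)!$ and $\psi_l\to\psi_l^*$, where $\psi_l^*$ corresponds to the limiting nodes. The entries with $|\tau_A-\tau_{A'}|\to\infty$ tend to $0$ by the Riemann--Lebesgue lemma. So the limit is block diagonal. Each block is the Gram matrix of non-zero multiples of functions $e^{i\omega_Ay}y^{p-1}\psi_l^*(y)$ with distinct real $\omega_A$.

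It remains to check that the functions $e^{i\omega y}y^{j-h}(\log y)^m$ are linearly independent for distinct quadruples $(\omega,j,h,m)$, where $j,m\ge0$ are integers and $0<h<1$. A linear relation on $[1,2]$ extends to $(0,\infty)$ by analyticity. The number $j-h$ determines both $j$ and $h$. Divide a non-trivial relation by the fastest growing factor $y^{j-h}(\log y)^m$ present in it. We obtain a non-zero trigonometric sum which tends to $0$ as $y\to\infty$. This is impossible, and the claim follows.

The $E_{A,p,l}$ are uniformly bounded on $[1,2]$. So, far enough in the sequence, the Euclidean norm of $b=(b_{A,p,l})$ satisfies
\[
|b|^2\le C\int_1^2|F|^2dy\le C\max_{[1,2]}|F|^{2-\alpha}\int_1^2|F|^\alpha dy\le C|b|^{2-\alpha}\int_1^2|F|^\alpha dy,
\]
with constants independent of the index of the sequence. Hence $b\to0$, which contradicts $|\sum_{A\subset B}b_{A,1,1}|=1$.
\end{proof}

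\begin{lemma}\label{lem:power}
If $Q(x)=\sum_{k=1}^na_kx^{-h_k}$ with $h_k\in[\wH,\cH]$, then for every $r>0$
\[
\int_0^\infty\min(1,rx)^\alpha|Q(x)|^\alpha\mu(dx)\le C_n\int_{1/r}^{2/r}|Q|^\alpha d\mu .
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Write $Q=\sum b_l\psi_l$. Since $0<\wH\le\cH<1$, the bound on $\psi_l$ shows that the left-hand side is at most $C_n|b|^\alpha$. The integral on the right is a continuous positive function of $(b,h_1,\dots,h_n)$ on the compact set $\{|b|=1\}\times[\wH,\cH]^n$. By homogeneity, it is at least $c_n|b|^\alpha$.
\end{proof}

For well separated frequencies, the constant does not depend on the number of terms.

\begin{lemma}\label{lem:ingham}
Let $0<\eps<T$. There are an absolute constant $c_0>0$ and a constant $K\ge1$ depending only on $T/\eps$ with the following property. Let $0<r\le T$ and $\lambda=K/r$, and let $s_1,\dots,s_m\in[\eps,T]$ be at mutual distances at least $r$. Then for all $h_k\in(0,1)$ and $a_k\in\mathbb C$,
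\[
\int_1^2\Big|\sum_{k=1}^ma_k\big(e^{i\lambda s_ky}-1\big)y^{-h_k}\Big|^2\frac{dy}y\ge c_0\sum_{k=1}^m|a_k|^2 .
\]
\end{lemma}

\begin{proof}
Fix a non-zero smooth function $\chi\colon\R\to[0,1]$ supported in $[1,2]$, and put
\[
c_0=\frac1{16}\int\chi(y)\,dy,\qquad E_{kl}(\tau)=\int\chi(y)y^{-h_k-h_l-1}e^{i\tau y}dy .
\]
Then $E_{kk}(0)\ge2c_0$. Integration by parts gives $|E_{kl}(\tau)|\le C\min(|\tau|^{-1},|\tau|^{-2})$ with an absolute constant. Insert $\chi$ in the integral and use $|z-z'|^2\ge|z|^2-2\re(z\overline{z'})$. We find that the integral is at least
\[
\sum_{k,l}a_k\bar a_lE_{kl}\big(\lambda(s_k-s_l)\big)-2\Big|\sum_{k,l}a_k\bar a_lE_{kl}(\lambda s_k)\Big|
\ge\Big(2c_0-\frac C{K^2}-\frac{Cm}{\lambda\eps}\Big)\sum_k|a_k|^2 .
\]
Here we used $\sum_{l\ne k}|s_k-s_l|^{-2}\le Cr^{-2}$. Since $m\le2T/r$, we have $m/(\lambda\eps)\le2T/(K\eps)$. It remains to take $K$ large.
\end{proof}

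\section{A volume estimate}

The next lemma is a form of Ball's estimate for subspaces of $L^p$ \cite{Ball}. It uses the position of Lewis \cite{Lewis}, extended to $p<1$ in \cite{SZ}. We include the proof in order to cover complex functions and all $\alpha\in(0,2]$.

We need the Brascamp--Lieb inequality in the form given in \cite{Ball}. If unit vectors $\omega_j\in\R^n$ and finitely many weights $p_j>0$ satisfy $\sum p_j\omega_j\omega_j^\top=\mathrm{Id}$, then for every integrable $g\ge0$
\begin{equation}\label{eq:BL}
\int_{\R^n}\prod_jg(\langle z,\omega_j\rangle)^{p_j}dz\le\Big(\int_\R g(s)\,ds\Big)^n .
\end{equation}

\begin{lemma}\label{lem:ball}
Let the components of $F=(F_1,\dots,F_n)$ be complex functions in $L^\alpha(\mu)$, linearly independent over $\R$. Then there is a real invertible matrix $A$ such that $\int|AF|^\alpha d\mu\le n$ and
\[
\int_{\R^n}\exp\Big\{-2\int\Big|\sum_ku_kF_k\Big|^\alpha d\mu\Big\}du\le\big(2\Gamma(1+1/\alpha)\big)^n|\det A| .
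\]
\end{lemma}

\begin{proof}
Take two disjoint copies of the measure space. Let $v=\re F$ on the first and $v=\im F$ on the second; integrals of functions of $v$ are taken over both copies. For real $u$ and $A$,
\[
2\int\Big|\sum_ku_kF_k\Big|^\alpha d\mu\ge\int|\langle u,v\rangle|^\alpha,\qquad \int|AF|^\alpha d\mu\le\int|Av|^\alpha .
\]
The function $A\mapsto\int|Av|^\alpha$ is continuous, homogeneous, and positive for $A\ne0$. So it attains its minimum on $\{\det A=1\}$. At a minimum, differentiate along $e^{sB}A$ with $\tr B=0$; the derivative of the integrand is dominated by $C|Av|^\alpha$. We find that $\int_{\{v\ne0\}}|Av|^{\alpha-2}(Av)(Av)^\top$ is a positive multiple of $\mathrm{Id}$. Multiply $A$ by a scalar so that this matrix equals $\mathrm{Id}$. Taking the trace gives $\int|Av|^\alpha=n$.

Let $\nu$ be the image of the measure with density $|Av|^\alpha$ under the map $Av/|Av|$. It is a measure on the unit sphere with $\int\omega\omega^\top\nu(d\omega)=\mathrm{Id}$. After the substitution $u=A^\top z$, it remains to prove that
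\[
\int_{\R^n}\exp\Big\{-\int|\langle z,\omega\rangle|^\alpha\nu(d\omega)\Big\}dz\le\big(2\Gamma(1+1/\alpha)\big)^n .
\]
If $\nu$ has finite support, this is \eqref{eq:BL} with $g(s)=e^{-|s|^\alpha}$. In general, take finitely supported measures $\nu_j\to\nu$ weakly. Then $S_j=\int\omega\omega^\top d\nu_j\to\mathrm{Id}$. Move each atom $\omega$ of $\nu_j$ to $S_j^{-1/2}\omega/|S_j^{-1/2}\omega|$ and multiply its mass by $|S_j^{-1/2}\omega|^2$. The new measures satisfy the hypothesis of \eqref{eq:BL} and still converge weakly to $\nu$. Fatou's lemma completes the proof.
\end{proof}

\end{document}
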